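\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\oD}{\overline{\DD}}
\newcommand{\one}{\mathbf 1}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}

\title[Carleson boxes and composition operators]{Carleson boxes and composition operators on the Hardy space of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when volume estimates on preimages of Carleson boxes characterize the continuity of composition operators from $H^2(\DD^d)$ into $A^2_\beta(\DD^d)$, $\beta\geq-1$, for symbols of class $\mathcal C^1$ up to the boundary. This happens if and only if $d\leq3$ or $d<4\beta+7$. In particular, the characterization of Bayart and Dorval extends to operators on the Hardy space, the case they left open, exactly when $d\leq 3$. Our counterexamples also show that a method used since 2011 to pass from Bergman spaces to the Hardy space is not valid in general.
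\end{abstract}

\maketitle

\section{Introduction}

A holomorphic self-map $\phi$ of the polydisc, written $\phi\in\mathcal O(\DD^d,\DD^d)$, induces the composition operator $C_\phi f=f\circ\phi$. For $d=1$, Littlewood's theorem makes every such operator continuous on the Hardy space and on the weighted Bergman spaces. For $d\geq2$ this already fails for linear maps, and the problem is to recognize the admissible symbols.

For $\beta>-1$, let $V_\beta$ be the probability measure on $\DD^d$ with density proportional to $\prod_k(1-|z_k|^2)^\beta$, and let $A^2_\beta(\DD^d)$ be the space of holomorphic functions in $L^2(V_\beta)$. Let $V_{-1}$ be the Haar measure of $\TT^d$ and $A^2_{-1}=H^2$. The Carleson boxes are the sets
$$S(\eta,\delta)=\{w\in\oD^d:\ |w_j-\eta_j|<\delta_j,\ j=1,\dots,d\},\qquad \eta\in\TT^d,\ \delta\in(0,+\infty)^d.$$
For operators defined on a Bergman space, continuity is equivalent to a volume estimate on the preimages of these boxes \cite{Jaf}. If $\phi$ is continuous on $\oD^d$ and $C_\phi:H^2(\DD^d)\to A^2_\beta(\DD^d)$ is bounded, testing on reproducing kernels still gives the \emph{box condition}
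\begin{equation}\label{box}
\exists C>0,\ \forall\eta,\ \forall\delta,\qquad V_\beta\big(\phi^{-1}(S(\eta,\delta))\big)\leq C\delta_1\cdots\delta_d.
\end{equation}
However, boxes do not suffice to describe the Carleson measures of $H^2(\DD^d)$ (see \cite{Car,Cha}). The question is whether measures induced by smooth symbols behave better than arbitrary ones.

The main theorem of Bayart and Dorval \cite[Theorem 3.1]{BD} concerns symbols in $\mathcal C^1(\oD^d)$ and weights $(\beta_1,\beta_2)\neq(-1,-1)$. It asserts that the continuity of $C_\phi:A^2_{\beta_1}\to A^2_{\beta_2}$ is equivalent to each of two volume conditions attached to the contact points, labelled (b) and (c) there. The pair $(-1,-1)$ is left open, except in \cite[Corollary 3.8]{BD} for symbols with the \emph{restricted variables property}: a component which touches the circle at a point depends only on the variables occurring in its gradient at that point. For $(\beta_1,\beta_2)=(-1,\beta)$, both conditions are equivalent to \eqref{box} (see Section \ref{sec:how}). We find the exact range in which they characterize continuity.

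\begin{theorem}\label{thm:main}
Let $d\geq1$ and $\beta\geq-1$.
\begin{enumerate}[(a)]
\item Assume that $d\leq3$ or $d<4\beta+7$, and let $\phi\in\mathcal O(\DD^d,\DD^d)\cap\mathcal C^1(\oD^d)$. Then $C_\phi:H^2(\DD^d)\to A^2_\beta(\DD^d)$ is bounded if and only if \eqref{box} holds.
\item In all other cases, there exists $\phi\in\mathcal O(\DD^d,\DD^d)\cap\mathcal C^1(\oD^d)$, with the restricted variables property, which satisfies \eqref{box} and for which $C_\phi:H^2(\DD^d)\to A^2_\beta(\DD^d)$ is unbounded.
\end{enumerate}
\end{theorem}

This result and its proof have the following consequences.
\begin{itemize}
\item \emph{The open case.} The characterization of \cite{BD} holds for operators on $H^2(\DD^d)$ if and only if $d\leq3$. No finite amount of regularity restores it in all dimensions: there are counterexamples of class $\mathcal C^N$ whenever $d\geq2N+2$ (Theorem \ref{thm:counter}).
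\item \emph{A correction.} Part (b) contradicts \cite[Theorem 3.1 and Corollary 3.8]{BD} for $\beta_1=-1$ and $d\geq\max(4,4\beta_2+7)$. When $\beta_1=-1$, the proofs in \cite{BD} rely on Lemma 2.5 of that paper, quoted from \cite[Proposition 9.3]{Bay11}. That lemma bounds the norm of $C_\phi$ in terms of the box constant, uniformly as $\beta_1\to-1$, and it is false (Corollary \ref{cor:uniform}). The case $\beta_1>-1$ is unaffected. Thus the equivalences of \cite[Theorem 3.1]{BD} hold for all $\mathcal C^1$ symbols exactly when $\beta_1>-1$, or $d\leq3$, or $d<4\beta_2+7$.
\item \emph{The bidisc and the tridisc.} The characterizations of continuity on $H^2(\DD^2)$ in \cite{Kos} and on $H^2(\DD^3)$ in \cite{Bay26} use the same passage to the limit. Uniform box estimates on $A^2_\beta$ give \eqref{box} as $\beta\to-1$, so part (a) supplies a valid replacement for that step.
\end{itemize}
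For first-order criteria on Bergman spaces with large weights, which are not affected by our examples, see \cite{Dor}.

Section \ref{sec:hardy} proves (a) for $\beta=-1$, and Section \ref{sec:bergman} proves it for $\beta>-1$. The second proof rests on a self-improvement of \eqref{box}: little mass can lie deep inside a box in two coordinates at once. Pushing preimages along radii, which gives this improvement, is also the idea behind \cite[Lemma 2.10]{BD}. Using such a decay to go beyond boxes is in the spirit of Journ\'e's lemma \cite{Jou}, and our dyadic decomposition is of flag type (compare \cite{NRS}). Section \ref{sec:counter} proves (b), by inserting Carleson's rectangles \cite{Car} into a variant of the symbols of \cite[Theorem 3.12]{BD}.

\section{Some general results}

\subsection{Notations}
We put $\gamma=\beta+1$, $V=V_\beta$ and $\one=(1,\dots,1)$, and we write $z_k=(1-\rho_k)e^{i\theta_k}$. If $\gamma>0$, the $k$-th factor of $V$ is comparable to $\rho_k^{\gamma-1}d\rho_k\,d\theta_k$ on $\{\rho_k\leq1/2\}$. The symbols $\lesssim$ and $\simeq$ denote inequalities up to constants. We write $|E|$ for cardinality or Lebesgue measure, and $\phi_J=(\phi_j)_{j\in J}$. Rectangles have sides parallel to the axes. Taking $\delta_j=3$ for $j\notin J$ shows that \eqref{box} passes to each $\phi_J$.

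Until the end of Section \ref{sec:bergman}, $\phi\in\mathcal O(\DD^d,\DD^d)\cap\mathcal C^1(\oD^d)$ satisfies \eqref{box}. In particular, $\phi$ is Lipschitz.

\subsection{Geometric lemmas}

\begin{lemma}\label{lem:pick}
Let $z,z'\in\DD^d$ and $K\geq1$. Assume that $z'_k\in[0,z_k]$ and $1-|z'_k|\leq K(1-|z_k|)$ for all $k$. Then
$$|\phi_j(z')-\phi_j(z)|\leq4K\min\big(1-|\phi_j(z)|,\,1-|\phi_j(z')|\big).$$
\end{lemma}
\begin{proof}
Let $\varrho$ be the pseudo-hyperbolic distance between $\phi_j(z)$ and $\phi_j(z')$. The Schwarz--Pick lemma gives $(1+\varrho)/(1-\varrho)\leq2K$. Moreover, two points $w,w'$ at distance $\varrho$ satisfy $|w-w'|\leq2(1-|w|)/(1-\varrho)$.
\end{proof}

Fix $\xi\in\oD^d$. Let $I=\{j:|\phi_j(\xi)|=1\}$, let $P_j=\{k:\partial_k\phi_j(\xi)\neq0\}$ for $j\in I$, and let $P_J=\bigcup_{j\in J}P_j$. We use the Julia--Carath\'eodory theorem in the following form (\cite[Lemma 2.1]{BD} and the comments after Definition 2.6 there). Each $P_j$ is nonempty. After rotations, $\xi_k=1$ for $k\in P_I$ and, for $j\in I$,
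$$\phi_j=1\quad\text{and}\quad\nabla\phi_j=v_j\quad\text{on }\{z\in\oD^d:\ z_k=1\text{ for }k\in P_j\}.$$
Here $v_j$ is a constant vector, positive on $P_j$ and zero elsewhere.

Write $\phi_j=(1-y_j)e^{ix_j}$. By continuity, as $z_k\to1$ for $k\in P_j$, and uniformly in the other variables,
\begin{equation}\label{eq:local}
\phi_j\to1,\qquad\nabla\phi_j\to v_j,\qquad\text{and}\qquad\rho_k\lesssim y_j\quad(k\in P_j).
\end{equation}
The last inequality follows by integrating $\partial y_j/\partial\rho_k\to v_{j,k}$. Set
$$\mathcal U_r=\{z\in\oD^d:\ \rho_k<r,\ |\theta_k|<r\text{ for }k\in P_I\}.$$
We always take $r$ so small that \eqref{eq:local} applies on $\mathcal U_{2r}$, with errors as small as needed. In particular, if the $v_j$, $j\in J$, are independent, then $(x_j)_{j\in J}$ can replace $|J|$ of the angles $\theta_k$ as coordinates, with a Jacobian bounded above and below.

The next lemma is a variant of the Jacobian condition of \cite{KSZ} and of \cite[Lemma 2.7]{BD}.

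\begin{lemma}\label{lem:nec}
For nonempty $J\subset I$ we have $|J|\leq(\gamma+1)|P_J|$. In case of equality, the vectors $v_j$, $j\in J$, span $\RR^{P_J}$.
\end{lemma}
\begin{proof}
The set $\{\rho_k<t,\ |\theta_k|<t,\ k\in P_J\}$ has measure $\simeq t^{(\gamma+1)|P_J|}$, and $|\phi_j-1|\lesssim t$ on it for $j\in J$. Hence \eqref{box} gives the inequality.

Suppose that equality holds and that a unit vector $v\in\RR^{P_J}$ is orthogonal to every $v_j$, $j\in J$. Fix $M\geq1$, and let $\theta_{P_J}$ now range over $[0,Mt]v+[-t,t]^{P_J}$. The new set has measure $\gtrsim Mt^{|J|}$. On it, $|\phi_j-1|\leq Ct+o(t)$ as $t\to0$, with $C$ independent of $M$. For large $M$ this contradicts \eqref{box}.
\end{proof}

\subsection{How to prove continuity}\label{sec:how}
Near $\xi$, the components outside $I$ stay in a compact subset of $\DD$. Hence, for a polynomial $f$,
$$|f(\phi(z))|^2\lesssim\int_{\TT^{I^c}}|f(\phi_I(z),\zeta)|^2\,|d\zeta|.$$
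By compactness, Theorem \ref{thm:main}(a) follows once we prove, for each $\xi$ with $I\neq\varnothing$ and some $r>0$, that
\begin{equation}\label{eq:goal}
\int_{\mathcal U_r}|f\circ\phi_I|^2\,dV\lesssim\|f\|_{H^2}^2\qquad\text{for all polynomials $f$ in $|I|$ variables.}
\end{equation}

Let us also relate \eqref{box} to \cite{BD}. Conditions (b) and (c) of \cite[Theorem 3.1]{BD} bound the volume of certain sets $E_I(\xi,\eta,\delta)$, globally for (b) and near $\xi$ for (c). By \cite[Lemma 2.10]{BD}, such a set is contained in $\phi_I^{-1}(S(\eta,D\delta))$ and contains the part of $\phi_I^{-1}(S(\eta,\delta/D))$ near $\xi$, for some constant $D$. Thus \eqref{box} implies (b), which implies (c), which implies \eqref{box} by a finite covering. This argument does not use \cite[Lemma 2.5]{BD}.

\section{The Hardy space in dimension at most three}\label{sec:hardy}

We prove \eqref{eq:goal} for $\beta=-1$ and $d\leq3$. The integral is now taken over a subset of $\TT^d$.

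\smallskip
\noindent\emph{Case 1: $|I|=1$ or $|I|=3$.} The vectors $v_j$, $j\in I$, are independent; for $|I|=3$ this is Lemma \ref{lem:nec}. The image of $V|_{\mathcal U_r}$ under $(x_j)_{j\in I}$ therefore has bounded density. Since $|f\circ\phi_I|$ is at most the radial maximal function of $f$ at $(e^{ix_j})_{j\in I}$, the maximal theorem gives \eqref{eq:goal}.

\smallskip
\noindent\emph{Case 2: $|I|=2$}, say $I=\{1,2\}$. By symmetry we only integrate over $\{y_2\leq y_1\}$. Choose $k\in P_2$ and use the coordinates $t=x_2$ and $u=(\theta_l)_{l\neq k}$. For fixed $t$, restrict the measure $du$ to those $u$ for which the point $(t,u)$ lies in $\mathcal U_r\cap\{y_2\leq y_1\}$. Let $\nu_t$ be the image of this measure under $\phi_1$.

Let $\delta\leq1$ and suppose that $|\phi_1-\eta|<\delta$ at such a point. Then $|\phi_2-e^{it}|=y_2<\delta$. Changing $\theta_k$ by at most $\delta$ keeps $\phi_I$ in $S((\eta,e^{it}),(C\delta,C\delta))$. By Fubini's theorem and \eqref{box},
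$$\delta\,\nu_t(S(\eta,\delta))\lesssim\delta^2.$$
So the $\nu_t$ are Carleson measures on $\oD$, uniformly in $t$.

The function $F_t(w)=\sup_{0\leq s\leq1}|f(w,se^{it})|$ is continuous and subharmonic, hence dominated by the Poisson integral of its boundary values. Carleson's embedding theorem and the radial maximal theorem yield
$$\int_{\mathcal U_r\cap\{y_2\leq y_1\}}|f\circ\phi_I|^2dV\lesssim\int\!\!\int F_t^2\,d\nu_t\,dt\lesssim\int\!\!\int_\TT F_t(\zeta)^2\,|d\zeta|\,dt\lesssim\|f\|_{H^2}^2.$$
This proves Theorem \ref{thm:main}(a) for $\beta=-1$.

\section{From the Hardy space to a Bergman space}\label{sec:bergman}

We now assume that $\gamma>0$ and $d<4\gamma+3$, which covers the rest of Theorem \ref{thm:main}(a). Write $I=\{1,\dots,m\}$. Up to relabelling, it suffices to prove \eqref{eq:goal} with $\mathcal U_r$ replaced by
$$\mathcal W=\{z\in\mathcal U_r\cap\DD^d:\ y_1\leq\cdots\leq y_m\}.$$
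Let $p_j=|P_{\{1,\dots,j\}}|$. We have $j\leq(\gamma+1)p_j$ by Lemma \ref{lem:nec}, and also $j<4\gamma+3$. Therefore
\begin{equation}\label{eq:count}
j<\gamma p_j+3,\qquad\text{unless }p_j=3\text{ and }j=3\gamma+3.
\end{equation}
If this exceptional index exists, we call it $q$ and say that we are in the \emph{critical case}. We then put $P=P_{\{1,\dots,q\}}$ and $\Gamma_0=\{q-1,q\}$. Note that $q\geq4$ and $m-q<\gamma$.

\subsection{Self-improvement of the box condition}
Fix $k_1\in P_1$.

\begin{lemma}\label{lem:flow}
Let $K,L\geq1$ and $\delta_1,\omega>0$, with $K\delta_1\lesssim1$ and $K\omega\lesssim1$. Let $k_1\in Q\subset\{1,\dots,d\}$. Let $A\subset\mathcal W$ be a Borel set on which
$$|\phi_1-\eta_1|<\delta_1,\qquad Ly_1\lesssim\delta_1,\qquad\rho_k\leq\omega\quad(k\in Q).$$
Then there is $A'\subset\mathcal U_{2r}$ with $V(A')\gtrsim K^{\gamma|Q|+1}L^\gamma V(A)$ and with the following property. Each $z'\in A'$ is obtained from some $z\in A$ by multiplying the $\rho_k$, $k\in Q$, by a factor in $[1,K]$, and then moving $z_{k_1}$ by $O(K\delta_1)$. In particular,
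\begin{equation}\label{eq:move}
|\phi_j(z')-\phi_j(z)|\lesssim K\delta_1+K\min(y_j(z),\omega)\qquad(j\in I).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $A$ is compact. Let $c>0$ be small. Multiply each $\rho_k$, $k\in Q$, by $\max(1,cK)$, and multiply $\rho_{k_1}$ further by $\max(1,cL)$. Then add to $\theta_{k_1}$ all numbers of $[-cK\delta_1,cK\delta_1]$. Call the resulting set $A'$.

Since $\rho_{k_1}\lesssim y_1\lesssim\delta_1/L$, the last two operations move $z_{k_1}$ by $O(K\delta_1)$. For small $c$ we stay in $\mathcal U_{2r}$, and every modified $\rho_k$ remains at most $1/2$. The dilations multiply the measure by a factor $\simeq K^{\gamma|Q|}L^\gamma$. The sections of $A$ in the variable $\theta_{k_1}$ have length $\lesssim\delta_1$, by \eqref{eq:local}, so the translations gain a further factor $\gtrsim K$. Finally, \eqref{eq:move} follows from Lemma \ref{lem:pick} and the Lipschitz property.
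\end{proof}

\begin{lemma}\label{lem:decay}
Let $\delta_1\leq\cdots\leq\delta_m\leq10$, $\eta\in\TT^m$, $K\geq1$, $\varnothing\neq\Lambda\subset I$ and $b=\max\Lambda$. Let $A\subset\mathcal W\cap\phi_I^{-1}(S(\eta,\delta))$ be a Borel set on which $Ky_j\leq\delta_j$ for $j\in\Lambda$. Then
$$V(A)\lesssim K^{-\veps}\delta_1\cdots\delta_m,$$
with $\veps=\veps(\gamma,d)>0$, in each of the following situations:
\begin{enumerate}[(a)]
\item $b-|\Lambda|<\gamma p_b+1$;
\item we are in the critical case, $\Lambda=\Gamma_0$, and each point of $A$ satisfies $K\rho_k\leq2$ for some $k\notin P$;
\item $|\Lambda|=2$, with $\Lambda\neq\Gamma_0$ in the critical case.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=\min\Lambda$. If $\delta_a\leq\sqrt K\delta_1$, then $\sqrt Ky_1\leq\delta_1$ on $A$. Apply Lemma \ref{lem:flow} with $(1,\sqrt K)$ in place of $(K,L)$, $Q=\{k_1\}$ and $\omega\simeq\delta_1$. The set $A'$ is mapped into $S(\eta,C\delta)$, so \eqref{box} gives the result with $\veps=\gamma/2$. Hence, replacing $K$ by $\sqrt K$, we may assume in (a) and (b) that $K\delta_1\leq\delta_a$.

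(a) Apply Lemma \ref{lem:flow} with $L=1$, $Q=P_{\{1,\dots,b\}}$ and $\omega\simeq\delta_b/K$. The right side of \eqref{eq:move} is $O(\delta_j)$ if $j\in\Lambda$ or $j>b$, and $O(K\delta_j)$ otherwise. By \eqref{box},
$$K^{\gamma p_b+1}V(A)\lesssim K^{b-|\Lambda|}\delta_1\cdots\delta_m.$$

(b) Splitting $A$, we may assume that $k$ is fixed. With $Q=P\cup\{k\}$ and $\omega\simeq1/K$, we get in the same way $K^{4\gamma+1}V(A)\lesssim K^{m-2}\delta_1\cdots\delta_m$. It remains to note that $m-2<4\gamma+1$.

(c) By \eqref{eq:count}, part (a) applies unless $b=q$, in which case $a\leq q-2=3\gamma+1$. Then part (a) applies to the set $\{a\}$ unless $a\geq\gamma p_a+2$. By Lemma \ref{lem:nec}, the only remaining possibility is that $p_a=2$, $a=2\gamma+2$, and $v_1,\dots,v_a$ have rank $2$.

If $\delta_q\leq\sqrt K\delta_{q-1}$, then $\sqrt Ky_{q-1}\leq\delta_{q-1}$, and (a) applies to $\{a,q-1,q\}$ and $\sqrt K$. Otherwise we estimate $V(A)$ directly. Let $r_j$ be the rank of $v_1,\dots,v_j$, put $p_0=r_0=0$ and $\delta_{m+1}=1$, and set $e_j=\gamma p_j+r_j-j$. On $A$ we have $\rho_k\lesssim\delta_j$ for $k\in P_j$. Using as coordinates those $x_j$ for which $r_j>r_{j-1}$, we obtain
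$$V(A)\lesssim\prod_{j=1}^m\delta_j^{\gamma(p_j-p_{j-1})+r_j-r_{j-1}}=\delta_1\cdots\delta_m\prod_{j=1}^m\Big(\frac{\delta_j}{\delta_{j+1}}\Big)^{e_j}.$$
For $j\leq a$ we have $e_j\geq0$, by Lemma \ref{lem:nec} if $p_j=1$, and because $a=2\gamma+2$ and $r_a=2$ if $p_j=2$. For $a<j\leq q$, Lemma \ref{lem:nec} forces $p_j=3$, hence $r_j=3$ and $e_j=q-j$. For $j>q$ it forces $p_j\geq4$, so $e_j\geq4\gamma+3-d>0$. The last product is therefore $\lesssim\delta_{q-1}/\delta_q\leq K^{-1/2}$.
\end{proof}

\subsection{A dyadic decomposition}\label{sec:dyadic}
For functions on $\TT^m$, let $\EE^j_n$ denote averaging in the $j$-th variable over the dyadic arcs of generation $n$, which have length $2\pi2^{-n}$. Put
$$F^j_n=\EE^j_n\EE^{j+1}_n\cdots\EE^m_n\quad(n\geq0),\qquad F^j_n=0\quad(n<0),\qquad D^j_n=F^j_n-F^j_{n-1}.$$
These are commuting orthogonal projections. We have $D^j_nD^j_{n'}=0$ if $n\neq n'$, and $F^j_nD^l_{n'}=0$ if $j<l$ and $n<n'$.

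Let $g(\zeta)=\sup\{|f(w)|:|w_j-\zeta_j|\leq20(1-|w_j|)\text{ for all }j\}$. By the nontangential maximal theorem, $\|g\|_2\lesssim\|f\|_{H^2}$. For $z\in\mathcal W$, define integers $h_1\geq\cdots\geq h_m\geq0$ by $2^{-h_j-1}<y_j\leq2^{-h_j}$. We identify $x=(x_j)$ with a point of $\TT^m$. Since $g\geq|f(\phi_I(z))|$ on the dyadic rectangle of generations $(h_j)$ containing $x$,
\begin{equation}\label{eq:expand}
|f(\phi_I(z))|\leq(F^1_{h_1}\cdots F^m_{h_m}g)(x)=\sum_{s\in\ZZ_+^m}(D^1_{h_1-s_1}\cdots D^m_{h_m-s_m}g)(x).
\end{equation}

Let $\Gamma\subset I$. The terms with prescribed $s=(s_j)_{j\notin\Gamma}$, and with $s_j\geq\tau$ for $j\in\Gamma$, add up to
$$T_{\Gamma,s,\tau}(z)=\Big(\prod_{j\in\Gamma}F^j_{h_j-\tau}\prod_{j\notin\Gamma}D^j_{h_j-s_j}\,g\Big)(x).$$
To estimate this function, we cut $\mathcal W$ into \emph{pieces}. On a piece, the integers $n_j=h_j-s_j$, $j\notin\Gamma$, are fixed, and so is the dyadic rectangle $R'$ of generations $(n_j)$ containing $(x_j)_{j\notin\Gamma}$. The function $\prod_{j\notin\Gamma}D^j_{n_j}g$ vanishes unless the $n_j$ are nonnegative and nonincreasing, which we assume. On $R'\times\TT^\Gamma$ it is a function $G$ of $x_\Gamma$ alone. By orthogonality,
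\begin{equation}\label{eq:orth}
\sum_{\text{pieces}}|R'|\,\|G\|_{L^2(\TT^\Gamma)}^2\lesssim\|g\|_2^2.
\end{equation}

\begin{proof}[Proof of \eqref{eq:goal} outside the critical case]
Group the terms of \eqref{eq:expand} according to the first index $i$ at which $s_i$ is maximal, and to the values $s=(s_j)_{j\neq i}$. Let $\sigma=\max_{j\neq i}s_j$, with $\sigma=0$ if $m=1$. Each group is a function $T=T_{\{i\},s,\tau}$, where $\tau\in\{\sigma,\sigma+1\}$ depends only on $i$ and $s$.

Fix a piece, and put $n_0=+\infty$ and $n_{m+1}=0$. If $h_i-\tau<n_{i+1}$, then $T(z)=0$, and we discard such points. Otherwise $T(z)$ is the average of $G$ over the dyadic arc $H(z)\ni x_i$ of generation $\min(h_i-\tau,n_{i-1})$.

Let $H$ be a dyadic arc of generation $n_i\in[n_{i+1},n_{i-1}]$. The points of the piece with $H(z)\subset H$ are mapped into a box with nondecreasing sizes $\delta_j=10\cdot2^{-n_j}$. They satisfy $2^\sigma y_j\leq\delta_j$ for $j=i$, and also for an index $j=l\neq i$ with $s_l=\sigma$. Lemma \ref{lem:decay}(c), or \eqref{box} if $\sigma=0$, gives
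\begin{equation}\label{eq:arc}
V\{z\text{ in the piece}:\ H(z)\subset H\}\lesssim2^{-\veps\sigma}|R'|\,|H|.
\end{equation}
This extends to longer dyadic arcs by subdivision, and for shorter ones the set is empty.

By the dyadic Carleson embedding theorem, the integral of $|T|^2$ over the piece is $\lesssim2^{-\veps\sigma}|R'|\|G\|_2^2$. By \eqref{eq:orth}, $\|T\|_{L^2(\mathcal W,V)}\lesssim2^{-\veps\sigma/2}\|g\|_2$. These bounds are summable over $i$ and $s$.
\end{proof}

\subsection{The critical case}
Here the pair $\Gamma_0$ need not produce any decay. We use instead the fact that $v_1,\dots,v_q$ span $\RR^P$ (Lemma \ref{lem:nec}).

Let $\ell(z)$ be the least integer $\ell\geq0$ such that $\rho_k\geq2^{-\ell}$ for all $k\notin P$. For a term of \eqref{eq:expand}, put
$$t=\max\Big(\ell(z),\max_{j\notin\Gamma_0}s_j\Big),$$
and call the term \emph{exceptional} if $s_{q-1}>2t$ and $s_q>2t$.

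We group the other terms as before. If $i\notin\Gamma_0$, no term of the group is exceptional. If $i\in\Gamma_0$, being exceptional does not depend on $s_i$, so the whole group is kept on a subset of $\mathcal W$. The proof of \eqref{eq:arc} needs a change only when $\{i,l\}=\Gamma_0$, and then $\sigma\leq2t$ on that subset. Either $s_j\geq\sigma/2$ for some $j\notin\Gamma_0$, and Lemma \ref{lem:decay}(c) applies to $\{i,j\}$; or $\ell(z)\geq\sigma/2$, and Lemma \ref{lem:decay}(b) applies. In both cases we take $K=2^{\sigma/2}$ and get \eqref{eq:arc} with $\veps/2$. So the non-exceptional terms are under control.

The exceptional terms add up to $\sum_sT_{\Gamma_0,s,2t+1}$. Fix $s=(s_j)_{j\notin\Gamma_0}$ and the value $\ell$ of $\ell(z)$, which fixes $t$. Fix also a piece. On it, $T_{\Gamma_0,s,2t+1}(z)$ is zero unless $h_q>2t$. When it is nonzero, it is the average of $G$ over the dyadic rectangle $R(z)\ni(x_{q-1},x_q)$ of generations $(h_{q-1}-2t-1,\,h_q-2t-1)$.

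\medskip
\noindent{\bf Fact.} \emph{Let $\Omega\subset\TT^2$ be measurable. Let $A$ be the set of points of the piece with $\ell(z)=\ell$, $h_q>2t$ and $R(z)\subset\Omega$. Then $V(A)\lesssim2^{-\veps t}|R'|\,|\Omega|$ for some $\veps=\veps(\gamma,d)>0$.}
\medskip

Let $\mathcal M$ be the strong maximal operator on $\TT^2$. Apply the Fact to $\Omega=\{\mathcal MG>\lambda\}$ and integrate against $\lambda\,d\lambda$. Since $\mathcal M$ is bounded on $L^2$, \eqref{eq:orth} gives
$$\int_{\mathcal W\cap\{\ell(z)=\ell\}}|T_{\Gamma_0,s,2t+1}|^2\,dV\lesssim2^{-\veps t}\|g\|_2^2.$$
The square roots are summable over $s$ and $\ell$. So the Fact completes the proof of Theorem \ref{thm:main}(a).

\begin{proof}[Proof of the Fact]
We may assume that $A\neq\varnothing$. Put $K=2^t$. For $j\notin\Gamma_0$, let $\eta_j$ be the centre of the $j$-th side of $R'$ and let $\delta_j=10\cdot2^{-n_j}$. On $A$ we have $\delta_j\simeq2^{s_j}y_j$ and $y_q\leq K^{-2}$.

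\smallskip
\noindent\emph{Step 1: reduction to three variables.} Define $\psi(\zeta)=\phi_{\{1,\dots,q\}}(\zeta,0)$ for $\zeta\in\DD^P$, the variables outside $P$ being set to $0$. By Lemma \ref{lem:pick}, $|\phi_j(\zeta,w)-\psi_j(\zeta)|\lesssim1-|\psi_j(\zeta)|$ when all $|w_k|\leq1/2$. Hence $\psi$ satisfies the box condition for the measure $V$ of $\DD^P$.

Apply Lemma \ref{lem:flow} to $A$, with $Q=P$, $L=2^{s_1}$ and $\omega\simeq K^{-2}$. Let $B$ be the projection of $A'$ on $\DD^P$. The variables outside $P$ lie in a set of measure $\lesssim2^{-\gamma\ell}$, so
\begin{equation}\label{eq:AB}
V(B)\gtrsim2^{\gamma\ell+\gamma s_1}K^{3\gamma+1}V(A).
\end{equation}
Since $K\geq2^\ell$, Lemma \ref{lem:pick} applies to the simultaneous operation of dilating the $\rho_k$, $k\in P$, and sending the other variables to $0$. So each $\zeta\in B$ comes from some $z\in A$ with
$$|\psi_j(\zeta)-\phi_j(z)|\lesssim K(\delta_1+y_j(z))\qquad(j\leq q).$$

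For $j\leq q-2$ we have $\delta_1\lesssim2^{-(s_j-s_1)_+}\delta_j$ and $K\geq2^{s_j}$. Hence, on $B$,
$$|\psi_j-\eta_j|<\delta'_j:=CK2^{-(s_j-s_1)_+}\delta_j\qquad(j\leq q-2).$$
Let $\Delta=\max_{j\leq q-2}\delta'_j$. For $j\in\Gamma_0$, put $u_j(\zeta)=\max(1-|\psi_j(\zeta)|,\Delta)$. Both $u_j(\zeta)$ and $|\psi_j(\zeta)-\phi_j(z)|$ are $\lesssim K^2y_j(z)$, which is comparable to the corresponding side of $R(z)$.

Say that a dyadic rectangle is \emph{attached} to $\zeta$ if it contains $(\arg\psi_{q-1}(\zeta),\arg\psi_q(\zeta))$ and has sides $\simeq u_{q-1}(\zeta)$ and $\simeq u_q(\zeta)$. Such a rectangle lies in a fixed dilate of $R(z)$. It is therefore contained in $\widetilde\Omega=\{\mathcal M1_\Omega>c\}$ for a suitable $c>0$, and $|\widetilde\Omega|\lesssim|\Omega|$.

\smallskip
\noindent\emph{Step 2: nested rectangles.} We attach one rectangle to each $\zeta\in B$ so that these rectangles form five families, in each of which any two members are nested or disjoint. Let $c_0>0$ be small. If $c_0\leq u_{q-1}/u_q\leq1/c_0$, we attach a dyadic square. These squares form the first family.

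If $u_{q-1}<c_0u_q$, we attach the dyadic rectangle with sides in $(c_0u_j/2,c_0u_j]$, $j\in\Gamma_0$. Suppose that the rectangles of two such points $\zeta,\zeta'$ meet, with $u:=u_q(\zeta)\geq u_q(\zeta')$. Note that $u=1-|\psi_q(\zeta)|$. In this paragraph, implied constants do not depend on $c_0$. For every $j\leq q$, the arguments of $\psi_j(\zeta)$ and $\psi_j(\zeta')$ differ by $O(c_0u)$. Since $q-1>2\gamma+2$, Lemma \ref{lem:nec} shows that any $q-1$ of the sets $P_1,\dots,P_q$ cover $P$. So by \eqref{eq:local}, all the $\rho_k$ are $O(c_0u)$ at both points. As $v_1,\dots,v_q$ span $\RR^P$, we deduce that $|\zeta-\zeta'|=O(c_0u)$. For small $c_0$, the Lipschitz property gives $u_q(\zeta')\geq u/2$.

Thus the generations of the second sides differ by at most one. Sort the rectangles by the parity of this generation. Within a class, two rectangles that meet have the same second side, and so are nested. This gives two families, and the symmetric case $u_q<c_0u_{q-1}$ gives two more.

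\smallskip
\noindent\emph{Step 3: conclusion.} In each family, the maximal rectangles are disjoint subsets of $\widetilde\Omega$. Applying the box condition for $\psi$ to each of them, we get $V(B)\lesssim|\Omega|\prod_{j\leq q-2}\delta'_j$.

For $j>q$, Lemma \ref{lem:nec} gives $P_j\not\subset P$. So $y_j\gtrsim2^{-\ell}$ on $A$, and $\delta_j\gtrsim2^{s_j-\ell}$. Since $q-2=3\gamma+1$, the powers of $K$ cancel in \eqref{eq:AB}, and $V(A)\lesssim2^{-E}|R'||\Omega|$ with
$$E=\big(\gamma-(m-q)\big)\ell+\gamma s_1+\sum_{j\leq q-2}(s_j-s_1)_++\sum_{j>q}s_j.$$
As $m-q<\gamma$, we have $E\geq\veps t$ for some $\veps>0$.
\end{proof}

\section{Carleson boxes are not enough}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $\beta\geq-1$, let $p\geq4$ be an integer, and put
$$m=\lceil p\gamma\rceil+3,\qquad\kappa=\frac{p-1}{m-1-p\gamma}.$$
Let $N$ be an integer with $1\leq N<\kappa$, and let $d\geq\max(m,p)$. There is $\phi\in\mathcal O(\DD^d,\DD^d)\cap\mathcal C^N(\oD^d)$, with the restricted variables property, which satisfies \eqref{box} and for which $C_\phi:H^2(\DD^d)\to A^2_\beta(\DD^d)$ is unbounded.
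\end{theorem}

Since $2\leq m-1-p\gamma<3$, we always have $\kappa>1$. The choice $p=4$, $N=1$ gives Theorem \ref{thm:main}(b). For $\beta=-1$ and $p=d$, we get $\kappa=(d-1)/2$, so any $N$ with $d\geq2N+2$ is allowed.

We construct a map $\DD^p\to\DD^m$. Adding dummy variables and zero components then gives the self-map of $\DD^d$. The map is a simple symbol perturbed at a sequence of scales, indexed by $n\geq1$. \emph{Constants implied by $\lesssim$ and $\simeq$ do not depend on $n$.}

\subsection{A model in the half-plane}
We use Carleson's construction \cite{Car}, as stated in \cite[Section 1]{BP}. There are finite families $\mathcal R$ of dyadic rectangles in $[0,1]^2$, with $|\bigcup_{R\in\mathcal R}R|$ arbitrarily small, such that
\begin{equation}\label{eq:carleson}
\sum_{R\in\mathcal R}|R|=1,\qquad\sum_{R\in\mathcal R,\ R\subset R_0}|R|\leq C|R_0|
\end{equation}
for every dyadic rectangle $R_0$, with $C$ absolute. Covering $R_0$ by four dyadic rectangles of comparable size extends \eqref{eq:carleson} to all rectangles. Let $w^R=(w_1^R,w_2^R)$ be the point whose real part is the centre of $R$ and whose imaginary part is the pair of side lengths of $R$.

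\begin{lemma}\label{lem:model}
For each $n$ there are a finite family $\mathcal R$ of rectangles in $[0,1]^2$ satisfying \eqref{eq:carleson}, and a function $F(w)=\int\widehat F(\lambda)e^{i\lambda\cdot w}d\lambda$ with $\widehat F\in\mathcal C_c((0,\infty)^2)$, such that
$$\|\widehat F\|_2=1,\qquad\sum_{R\in\mathcal R}|R|\,|F(w^R)|^2\geq n.$$
\end{lemma}
\begin{proof}
The indicator of $\bigcup R$ has arbitrarily small $L^2$ norm, while its Poisson integral is at least an absolute constant at every $w^R$. Split its Fourier transform into the four quadrants. One of the four parts, once normalized, makes the sum as large as we wish. Reflecting $\mathcal R$ in one or both variables, we may assume that this part corresponds to the first quadrant. We conclude by density, since the evaluations at the points $w^R$ are continuous.
\end{proof}

Fix $n$, $\mathcal R$ and $F$, with $\widehat F$ supported in $[0,\Lambda]^2$. Fix once and for all $B(w)=\int\widehat B(\lambda)e^{i\lambda w}d\lambda$, where $\widehat B\in\mathcal C_c((0,1))$ is nonnegative and has integral $1$. Then $|B(w)|\geq1/2$ for $|w|\leq1/4$. For $0<\veps\leq\min(1/16,1/\Lambda)$, define on $\mathbb C^m$
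$$\mathcal F(w)=F(w_1-w_3,w_2-w_3)\,e^{2i\Lambda w_3}B(w_3)\prod_{j=4}^mB\Big(\frac{w_j-w_3}{\veps}\Big)e^{iw_3/\veps}.$$
Then $\mathcal F(w)=\int\widehat{\mathcal F}(\lambda)e^{i\lambda\cdot w}d\lambda$, where $\widehat{\mathcal F}\in\mathcal C_c((0,\infty)^m)$ and $\|\widehat{\mathcal F}\|_2^2\simeq\veps^{m-3}$. Put
$$W^R=(w^R_1,w^R_2,0,\dots,0)+i\veps\one.$$
If $|\Ree\omega|\leq1/8$ and $0\leq\Imm\omega\leq\veps$, then $|\mathcal F(W^R+\omega\one)|\gtrsim|F(w^R)|$.

Consider the polynomials $f_h(z)=h^m\sum_{\alpha\in\ZZ_+^m}\widehat{\mathcal F}(h\alpha)z^\alpha$. By Riemann sums, $h^{-m}\|f_h\|_{H^2}^2\to\|\widehat{\mathcal F}\|_2^2$ and $f_h(e^{ihw})\to\mathcal F(w)$ locally uniformly as $h\to0$. So there is $\vartheta\in(0,\veps/2]$ such that, for all small $h$,
\begin{equation}\label{eq:test}
\|f_h\|_{H^2}^2\simeq h^m\veps^{m-3},\qquad|f_h(e^{ihw})|\gtrsim|F(w^R)|,
\end{equation}
whenever $\|w-W^R-\omega\one\|_\infty\leq2\vartheta$ for some $\omega$ as above.

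\subsection{Construction of the symbol}

\noindent\emph{Step 1: the unperturbed symbol.} For $\alpha>N$, let $H_\alpha$ be the holomorphic function on $\DD$ with $\Ree H_\alpha(e^{i\theta})=|e^{i\theta}-1|^\alpha$ and $H_\alpha(1)=0$. By Privalov's theorem, $\varphi_\alpha(z)=ze^{-H_\alpha(z)}$ belongs to $\mathcal C^N(\oD)$. It has modulus less than $1$ except at $1$, and $\varphi_\alpha'(1)>0$. Near $1$,
$$-\log|\varphi_\alpha((1-\rho)e^{i\theta})|=(1+o(1))\big(\varphi'_\alpha(1)\rho+|\theta|^\alpha\big).$$
Fix $\kappa'\in(N,\kappa)$ and define
$$\Phi(z)=\varphi_{\kappa'}\big(\varphi_\kappa(z_1)\cdots\varphi_\kappa(z_p)\big)=e^{iX-Y}.$$
Here $Y=-\log|\Phi|$, and $X$ is only used near $\one$, where $X(\one)=0$. Let $c_1=\varphi'_{\kappa'}(1)$ and $c_0=c_1\varphi_\kappa'(1)$. Composing the expansions gives, as $z\to\one$,
\begin{equation}\label{eq:base}
\begin{gathered}
Y=(1+o(1))\Big(c_0\sum_k\rho_k+c_1\sum_k|\theta_k|^\kappa+|X/c_1|^{\kappa'}\Big),\\
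X=c_0\sum_k\theta_k+o(|z-\one|),\qquad\frac{\partial X}{\partial\theta_p}=c_0+o(1).
\end{gathered}
\end{equation}
In particular, $Y\gtrsim|z-\one|^\kappa$ on $\oD^p$. If $|\Phi-\eta|<t$ with $t$ small, then $\rho_k\lesssim t$ and $|\theta_k|\lesssim t^{1/\kappa}$ for all $k$. Given the other variables, $\theta_p$ then lies in an interval of length $\lesssim t$. Hence
\begin{equation}\label{eq:basebox}
V\{|\Phi-\eta|<t\}\lesssim t^{p\gamma+(p-1)/\kappa+1}=t^m.
\end{equation}

\smallskip
\noindent\emph{Step 2: one perturbation.} We parametrize $\Pi=\{u\in\RR^p:\sum_ku_k=0\}$ by the first $p-1$ coordinates. Let $\mathcal Q\subset\Pi$ be the cube $(1,2)^{p-1}$, and let $b(u)=c_1\sum_k|u_k|^\kappa$. We take $\veps\leq c_1$, so that $b\geq\veps$ on $\mathcal Q$.

Since $m-3-p\gamma\geq0$, we can choose disjoint open sets $O_R\subset\mathcal Q$, $R\in\mathcal R$, with
$$|O_R|=\veps^{m-3-p\gamma}|R|.$$
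Choose compact sets $O'_R\subset O_R$ with $|O_R\setminus O'_R|\leq\veps^m|O_R|$. Choose $\chi_R\in\mathcal C_c^\infty(O_R)$ with values in $[0,1]$ and equal to $1$ on $O_R'$. Put
$$g_j(u)=\sum_R\chi_R(u)\big(W^R_j-ib(u)\big),\qquad j=1,\dots,m.$$
Then $|g_j|\leq C_0:=3+\sup_{\mathcal Q}b$. Moreover,
\begin{equation}\label{eq:target}
ib+g_j=W^R_j\ \text{ on }O'_R,\qquad\Imm(ib+g_j)\geq\veps\ \text{ on }\mathcal Q.
\end{equation}

Fix an integer $N_0>\kappa$ and let $\mathsf q(\zeta)=(\zeta_1/(\zeta_1+i))^{N_0}$, which does not vanish on $\mathcal Q$. Write $g_j/\mathsf q=\int_\Pi a_j(\lambda)e^{i\lambda\cdot u}d\lambda$ on $\Pi$, with $a_j$ in the Schwartz class, and set
$$G_j(\zeta)=\mathsf q(\zeta)\int_\Pi a_j(\lambda)\exp\Big(i\sum_k(\lambda_k+|\lambda|)\zeta_k\Big)d\lambda.$$
Since $\lambda_k+|\lambda|\geq0$, the function $G_j$ is holomorphic on the product of upper half-planes, and all its derivatives are bounded. It equals $g_j$ on $\Pi$, and $|G_j(\zeta)|\leq M\min(1,|\zeta|^{N_0})$ for some $M=M_n$.

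For small $r>0$, put $h=r^\kappa$ and
$$U_j(z)=hG_j\big(i(\one-z)/r\big).$$
Let $u=u(z)\in\Pi$ be the point with $u_k=\theta_k/r$ for $k<p$. Keeping $n$ fixed, we let $r\to0$. Then $\|U_j\|_{\mathcal C^N}\to0$, because $N<\kappa$.

On a set where $Y=O(h)$, \eqref{eq:base} gives $\rho_k=O(h)$, $\theta_k=O(r)$ and $X=O(h^{1/\kappa'})=o(r)$. Thus $\sum_k\theta_k=o(r)$, and both $\theta/r$ and $i(\one-z)/r$ equal $u+o(1)$. Consequently, uniformly on such a set,
\begin{equation}\label{eq:limit}
U_j=hg_j(u)+o(h),\qquad Y=hb(u)+c_0\sum_k\rho_k+|X/c_1|^{\kappa'}+o(h).
\end{equation}
Define
$$Z=\Big\{u(z)\in\bigcup_RO_R,\ Y\leq5C_0h\Big\},\qquad Z^*=\{|z-\one|\geq r/M',\ Y\leq M'h\}.$$
For $M'=M'_n$ large enough, independent of $r$, and for $r$ small, we have
\begin{equation}\label{eq:outside}
|U_j|\leq2^{-n-2}Y\ \text{ outside }Z^*,\qquad|U_j|\leq Y/4\ \text{ on }Z^*\setminus Z.
\end{equation}
The first bound follows from $|U_j|\leq Mh\min(1,|z-\one|/r)^{N_0}$ and $Y\gtrsim|z-\one|^\kappa$. For the second, use \eqref{eq:limit}. If $u\notin\bigcup O_R$, then $U_j=o(h)$, whereas $Y/h$ is bounded below on $Z^*$. Otherwise $Y>5C_0h$.

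\smallskip
\noindent\emph{Step 3: summing the perturbations.} We now restore the index $n$. Choose the $r_n$ successively, each so small that the statements above hold and that:
\begin{itemize}
\item $Z_n^*$ is disjoint from the earlier sets $Z^*_l$, and $h_n\leq\veps_{n-1}h_{n-1}/4$;
\item $\|U^n_j\|_{\mathcal C^N}\leq2^{-n}$, and $\sup|U^n_j|\leq2^{-n}\vartheta_lh_l$ for all $l<n$;
\item on $Z_n$, the two errors in \eqref{eq:limit} and $\sum_{l<n}|U^l_j|$ add up to at most $\vartheta_nh_n/2$;
\item $(h_n/c_1)^{\kappa'}\leq\vartheta_nh_n$.
\end{itemize}
The third requirement can be met because $U^l_j=O(|z-\one|^{N_0})=o(h_n)$ on $Z_n$. Define
$$\phi_j=\Phi\exp\Big(i\sum_nU_j^n\Big),\qquad j=1,\dots,m.$$
These functions are holomorphic and belong to $\mathcal C^N(\oD^p)$. Outside $\bigcup_nZ_n$, \eqref{eq:outside} gives $\sum_n|U^n_j|\leq Y/2$. On $Z_n$, dropping the index $n$, we have $\phi_j=e^{ihw_j}$ with
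\begin{equation}\label{eq:w}
\Big|w_j-\frac Xh-\frac ih\Big(c_0\sum_k\rho_k+|X/c_1|^{\kappa'}\Big)-ib(u)-g_j(u)\Big|\leq\vartheta.
\end{equation}
By \eqref{eq:target}, $\Imm w_j\geq\veps/2+c_0\sum_k\rho_k/h$ there.

So $|\phi_j|<1$ on $\oD^p\setminus\{\one\}$. Moreover $\nabla\phi_j(\one)=c_0\one$, since $\nabla U^n_j(\one)=0$ for every $n$. This gives the restricted variables property.

\subsection{Proof of Theorem \ref{thm:counter}}

\noindent\emph{The box condition holds.} Let $A=\phi^{-1}(S(\eta,\delta))$. Let $t=\delta_{j_0}=\min_j\delta_j$, which we may assume to be small. At points of $A$ outside $\bigcup Z_n$, we have $|\phi_{j_0}-\Phi|\lesssim Y\lesssim t$. On the sets $Z_n$ with $h_n\leq t$, we have $|\phi_{j_0}-\Phi|\lesssim h_n\leq t$. By \eqref{eq:basebox}, all these points of $A$ together have measure $\lesssim t^m\leq\delta_1\cdots\delta_m$.

If $A$ meets $Z_n$, then $t>\veps_nh_n/4\geq h_{n+1}$. So at most one index $n$ remains, and it satisfies $\veps h/4<t<h$. Put $t_j=\delta_j/h$ and $t_*=t/h$, so that $\vartheta\leq\veps\lesssim t_*<1$. Let $\Xi=u(A\cap Z)$. For fixed $u$, \eqref{eq:w} confines each $\rho_k$, and also $X$, to an interval of length $\lesssim t$. Since $r^{p-1}=h^{m-1-p\gamma}$,
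$$V(A\cap Z)\lesssim t^{p\gamma+1}r^{p-1}|\Xi|=h^mt_*^{p\gamma+1}|\Xi|.$$
It remains to show that $t_*^{p\gamma+1}|\Xi|\lesssim t_1\cdots t_m$. The part of $\Xi$ outside $\bigcup O'_R$ has measure at most $\veps^m\lesssim t_1\cdots t_m$.

Write $\eta_j=e^{ih\alpha_j}$ with $|h\alpha_j|\leq\pi$, and suppose that $\Xi$ meets $O'_R$. By \eqref{eq:target} and \eqref{eq:w}, there is a real number $x$, namely a value of $X/h$, such that
$$|x-\alpha_3|\lesssim t_3,\qquad|x+w_j^R-\alpha_j|\lesssim t_j\quad(j=1,2).$$
So $R$ lies in a rectangle with sides $Ct_1,Ct_2$ centred at $(\alpha_1-x,\alpha_2-x)$. Cover the range of $x$ by $O(1+t_3/\min(t_1,t_2))$ intervals of length $\min(t_1,t_2)$. By \eqref{eq:carleson}, the total area of these rectangles $R$ is
$$\lesssim\Big(1+\frac{t_3}{\min(t_1,t_2)}\Big)t_1t_2\leq\frac{2t_1t_2t_3}{t_*}.$$
Their contribution to $t_*^{p\gamma+1}|\Xi|$ is therefore
$$\lesssim t_*^{p\gamma}\veps^{m-3-p\gamma}t_1t_2t_3\lesssim t_*^{m-3}t_1t_2t_3\leq t_1\cdots t_m.$$
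This proves \eqref{box}.

\smallskip
\noindent\emph{The operator is unbounded.} Fix a large $n$. For $R\in\mathcal R$, consider the points near $\one$ such that
$$u(z)\in O'_R,\qquad|X|\leq h/8,\qquad c_0\sum_k\rho_k\leq\veps h.$$
By \eqref{eq:base}, they belong to $Z$ and form a set of measure
$$\gtrsim h(\veps h)^{p\gamma}r^{p-1}|O'_R|\simeq h^m\veps^{m-3}|R|.$$
These sets are disjoint. By \eqref{eq:target} and \eqref{eq:w}, their points satisfy $\|w-W^R-\omega\one\|_\infty\leq2\vartheta$ with $\omega=(X+ic_0\sum_k\rho_k)/h$. Now \eqref{eq:test} and Lemma \ref{lem:model} give
$$\int|f_h\circ\phi|^2dV\gtrsim h^m\veps^{m-3}\sum_R|R|\,|F(w^R)|^2\gtrsim n\,\|f_h\|_{H^2}^2.$$
As $n$ is arbitrary, $C_\phi$ is unbounded. \qed

\subsection{Carleson constants are not uniform in the weight}

\begin{corollary}\label{cor:uniform}
There are $\phi\in\mathcal O(\DD^4,\DD^4)\cap\mathcal C^1(\oD^4)$ and $C>0$ such that
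$$V_\beta\big(\phi^{-1}(S(\eta,\delta))\big)\leq CV_\beta(S(\eta,\delta))$$
for all $\beta\in(-1,0]$, $\eta\in\TT^4$ and $\delta\in(0,2]^4$, whereas the norm of $C_\phi$ on $A^2_\beta(\DD^4)$ tends to $+\infty$ as $\beta\to-1$.
\end{corollary}
\begin{proof}
Take the symbol $\phi=(\phi_1,\phi_2,\phi_3,0)$ constructed for the weight $-1$ and $p=4$. By \eqref{eq:local} near $\one$, and by compactness elsewhere, $\rho_k\lesssim1-|\phi_j|$ for all $k$ and all $j\leq3$.

Suppose that $\phi(z)\in S(\eta,\delta)$, and let $t=\min(\delta_1,\delta_2,\delta_3)$. Then $\delta_4>1$, $\rho_k\lesssim t$ and $\phi(e^{i\theta})\in S(\eta,C\delta)$. Using \eqref{box} for the weight $-1$, we get, uniformly in $\beta\in(-1,0]$,
$$V_\beta\big(\phi^{-1}(S(\eta,\delta))\big)\lesssim t^{4(\beta+1)}\delta_1\delta_2\delta_3\lesssim\prod_{j=1}^4\delta_j^{\beta+2}\simeq V_\beta(S(\eta,\delta)).$$
On the other hand, $\|F\|_{A^2_\beta}\to\|F\|_{H^2}$ as $\beta\to-1$ for every holomorphic $F$ which is continuous on $\oD^4$. If the norms of $C_\phi$ stayed bounded along a sequence $\beta\to-1$, then $C_\phi$ would be bounded on $H^2(\DD^4)$.
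\end{proof}

Our examples have only finite smoothness, and we leave the following question open.

\begin{question}
Does \eqref{box} characterize the continuity of $C_\phi$ on $H^2(\DD^d)$, in every dimension, when $\phi$ is holomorphic in a neighbourhood of $\oD^d$?
\end{question}

\end{document}
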